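\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem \ref{thm:main}}
\newtheorem*{postheorem}{Theorem \ref{thm:positive}}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\bfSigma}{\boldsymbol{\Sigma}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\bfY}{\mathbf{Y}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfz}{\mathbf{z}}
\DeclareMathOperator{\flow}{flow}

\begin{document}

\title{Cycles and Cuts in Random Elections:\\ A Proof by Exchanging Two Candidates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
When many voters rank a set of candidates independently and uniformly at random, the head-to-head margins are approximately normally distributed. Harrison-Trainor showed that the eigenspaces of their covariance matrix are the cycle space and the cut space of the complete graph, and concluded that cyclic outcomes are the less likely ones. We give a proof of a few lines. We pair each ballot with the ballot in which two given candidates have traded places, and use the fact that a third candidate lies between them one time in three. The resulting formula turns the defining equations of the two spaces into eigenvalue equations. The proof needs no table of covariances, no bases for the two spaces, no Laplacian spectrum, and no representation theory.
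\end{abstract}

\section{Introduction}

A group of voters, each with a consistent ranking of the candidates, can have majority preferences that run in a circle. This is the Condorcet paradox. Suppose for instance that seven voters cast the following ballots:
\begin{center}
\begin{tabular}{c|c|c|c}
	& Top & Middle & Bottom \\\hline
	Three voters & $\mathsf{A}$ & $\mathsf{B}$ & $\mathsf{C}$ \\\hline
	Two voters & $\mathsf{B}$ & $\mathsf{C}$ & $\mathsf{A}$ \\\hline
	Two voters & $\mathsf{C}$ & $\mathsf{A}$ & $\mathsf{B}$
\end{tabular}
\end{center}
Then $\mathsf{A}$ beats $\mathsf{B}$ by three votes, $\mathsf{B}$ beats $\mathsf{C}$ by three votes, and $\mathsf{C}$ beats $\mathsf{A}$ by one.

In general, let the candidates be $1,\ldots,\ell$, with $\ell \geq 3$. A \textit{ballot} is a linear order of the candidates, and a \textit{profile} is a list of ballots, one for each of $n$ voters. The \textit{margin} of $i$ over $j$ is the number of ballots with $i$ above $j$ minus the number with $j$ above $i$. The \textit{margin graph} has an arrow from $i$ to $j$, labeled by this number, whenever it is positive. We work under the Impartial Culture assumption: the ballots are independent and uniformly distributed.

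The study of large elections in this model goes back to Guilbaud \cite{Guilbaud}. Niemi and Weisberg \cite{NiemiWeisberg} and Garman and Kamien \cite{GarmanKamien} used the fact that the margins, divided by $\sqrt{n}$, have a normal limit; Gehrlein \cite{Gehrlein} surveys the work that followed. The limit is determined by the covariance matrix $\bfSigma$ of the margins of a single ballot. This matrix acts on the space of edge labelings of the complete graph, which is the orthogonal sum of the \textit{cycle space} and the \textit{cut space}. Zwicker \cite{Zwicker} used this decomposition to separate the cyclic part of an election from its Borda scores; see also Jiang, Lim, Yao, and Ye \cite{JLYY}. The main theorem of Harrison-Trainor \cite[Theorem 5.1]{HT} is that it diagonalizes $\bfSigma$.\footnote{The statement in the arXiv version of \cite{HT} prints the eigenvalues as $\frac{1}{12}$ and $\frac14 + \frac{\ell-2}{12}$, which are the values for votes coded as $\pm\frac12$. For the coding $\pm 1$, used there and here, they are four times as large, as the proof in \cite{HT} also finds.}

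\begin{maintheorem}[Harrison-Trainor]
	The matrix $\bfSigma$ has exactly two eigenvalues, $\frac13$ and $\frac{\ell+1}{3}$. Their eigenspaces are the cycle space and the cut space respectively.
\end{maintheorem}

\noindent It follows that among margin graphs of a given Euclidean norm, the limiting density is lower at those with a larger cyclic part. Our purpose is to give a simpler proof of this theorem.

\medskip

The proof in \cite{HT} first finds the entries of $\bfSigma$, according to whether two edges are equal, adjacent, or disjoint. It then takes bases of triangles and stars for the two spaces and multiplies out, with three cases for a triangle and two for a star. The same matrix had been studied in the statistics of rankings: Wormleighton \cite{Wormleighton} showed that the limit is non-singular, and Alvo, Cabilio, and Feigin \cite{ACF} used a matrix analysis to find the limiting distribution of the average Kendall tau. Another approach is through representations of the symmetric group. Daugherty, Eustis, Minton, and Orrison \cite{DEMO} apply Schur's lemma to voting, and Reiner, Saliola, and Welker \cite{RSW} and Mania et al.\ \cite{Mania} use representation theory to study what is essentially the Gram matrix of the ballots. For our theorem, this approach requires showing that the two spaces are irreducible and inequivalent, and then computing the two scalars.

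The shortest other proof we know, which we regard as folklore, uses the incidence matrix $\partial$ of the complete graph. One finds the entries of $\bfSigma$, directly or from the decomposition of Hoeffding \cite{Hoeffding}, and matches them to obtain $3\bfSigma = I + \partial^T\partial$. One then computes the Laplacian $\partial\partial^T = \ell I - J$, where $J$ is the all-ones matrix, and transfers its spectrum to $\partial^T \partial$.

We instead compute the action of $\bfSigma$ on an arbitrary labeling $\bfx$ in one step. Exchanging candidates $i$ and $j$ on the ballot gives
\[ 3(\bfSigma\bfx)_{ij} = x_{ij} + \sum_{k=1}^{\ell} (x_{ik} + x_{kj}). \]
On the cycle space the sum is zero, and on the cut space each of its $\ell$ terms is $x_{ij}$. This is the whole argument. The formula is the identity $3\bfSigma = I + \partial^T\partial$ in coordinates, and we do not claim it as new. The simplification is that the exchange produces it without the entries of $\bfSigma$, and in a form that leaves no eigenvalue problem to solve. The ingredients are old: an exchange of adjacent candidates underlies the construction of McGarvey \cite{McGarvey}, and the description of the pairs reversed by a transposition is standard in counting inversions \cite{BB}. We have not found them used in this way for this theorem.

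\medskip

An exchange of adjacent candidates is also enough for the other principal result of \cite{HT}, Theorem 4.2 there, which answered a question of Holliday and Pacuit. The \textit{qualitative margin graph} of a profile records the arrows of the margin graph and the order of their labels by size.

\begin{postheorem}[Harrison-Trainor]
	For every tournament $T$ on the candidates and every linear order $\prec$ of its edges, there are $p > 0$ and $N$ such that a random profile with $n \geq N$ voters has qualitative margin graph $(T,\prec)$ with probability at least $p$.
\end{postheorem}

\noindent In the last section we recover the formulas of \cite{HT} for the cut part of a margin graph and for $\bfSigma^{-1}$. No result of \cite{HT} is used in our proofs.

\section{Probability background}

The eigenvalue theorem concerns a single ballot and needs no limit theorems. To apply it to large elections we use two standard facts \cite[Chapter 2]{vdV}.

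The first is the central limit theorem. If $\bfX_1,\bfX_2,\ldots$ are i.i.d.\ random vectors in $\mathbb{R}^d$ with mean zero and covariance matrix $\bfSigma$, then $(\bfX_1 + \cdots + \bfX_n)/\sqrt{n}$ converges in distribution to $\bfY \sim \mc{N}(\mathbf{0},\bfSigma)$. When $\bfSigma$ is positive definite, $\bfY$ has the everywhere positive density
\begin{equation}\label{eq:density}
	f(\bfx) = f(\mathbf{0}) \exp\left( -\tfrac12 \langle \bfx, \bfSigma^{-1}\bfx \rangle \right).
\end{equation}
The second is that if $\bfY_n$ converges in distribution to $\bfY$, then $\liminf_n \Pr(\bfY_n \in U) \geq \Pr(\bfY \in U)$ for every open set $U$.

\section{Cycle and cut spaces}

The \textit{edge space} $\mc{E}$ consists of the real $\ell \times \ell$ arrays $\bfx = (x_{ij})$ with $x_{ji} = -x_{ij}$; in particular $x_{ii} = 0$. We use the entries with $i < j$ as coordinates, so that $\langle \bfx,\bfy \rangle = \sum_{i<j} x_{ij}y_{ij}$.

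The \textit{cycle space} $\mc{C}$ consists of those $\bfx$ for which the net flow
\[ \flow_\bfx(i) = \sum_{k} x_{ik} \]
out of every vertex $i$ is zero. The \textit{cut space} $\mc{C}'$ is spanned by the cuts, that is, by the arrays $x_{ij} = \mathbf{1}_S(i) - \mathbf{1}_S(j)$ for sets $S$ of vertices. Thus it consists of the arrays $x_{ij} = u_i - u_j$ with $u \in \mathbb{R}^\ell$. Both spaces are non-zero, since a directed triangle lies in $\mc{C}$ and a proper cut lies in $\mc{C}'$.

For any $\bfx \in \mc{E}$ and $u \in \mathbb{R}^\ell$, collecting the coefficient of each $u_i$ gives
\begin{equation}\label{eq:parts}
	\sum_{i<j} x_{ij}(u_i - u_j) = \sum_i u_i \flow_\bfx(i).
\end{equation}
So $\bfx$ is orthogonal to $\mc{C}'$ exactly when it lies in $\mc{C}$, and we have the familiar orthogonal decomposition $\mc{E} = \mc{C} \oplus \mc{C}'$.

\section{Random ballots}

Encode a ballot $L$ by the element $\bfX = \bfX(L)$ of $\mc{E}$ with $X_{ab} = 1$ whenever $a$ is above $b$. The array $\bfM_n$ of margins of a profile is the sum of the encodings of its $n$ ballots. Reversing a ballot negates $\bfX$, so for a uniformly random ballot $\bfX$ has mean zero, and its covariance matrix is $\bfSigma = \mathbb{E}[\bfX\bfX^T]$. Given $\bfx \in \mc{E}$, put
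\[ w(L) = \langle \bfX(L), \bfx \rangle = \sum_{a \text{ above } b \text{ in } L} x_{ab}. \]
Then $\bfSigma\bfx = \mathbb{E}[w\bfX]$ and $\langle \bfx,\bfSigma\bfx \rangle = \mathbb{E}[w^2]$.

We begin with qualitative margin graphs, where the exchange appears in its simplest form. This theorem is not needed for the eigenvalue theorem.

\begin{theorem}\label{thm:positive}
	For every tournament $T$ on the candidates and every linear order $\prec$ of its edges, there are $p > 0$ and $N$ such that a random profile with $n \geq N$ voters has qualitative margin graph $(T,\prec)$ with probability at least $p$.
\end{theorem}

\begin{proof}
	If $\langle \bfx,\bfSigma\bfx \rangle = 0$, then $w$ vanishes on every ballot. Exchanging $i$ and $j$ on a ballot with $i$ immediately above $j$ lowers $w$ by $2x_{ij}$, so $\bfx = \mathbf{0}$. Hence $\bfSigma$ is positive definite, and the limit $\bfY$ of $\bfM_n/\sqrt{n}$ has a positive density.

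	Let $U$ be the set of $\bfx$ which are positive on the edges of $T$ and strictly increasing along $\prec$. It is open and invariant under positive scaling. It is non-empty, as we may label the edges $1,2,3,\ldots$ in the order $\prec$. The event in question is $\bfM_n \in U$, and
	\[ \liminf_n \Pr(\bfM_n \in U) = \liminf_n \Pr(\bfM_n/\sqrt{n} \in U) \geq \Pr(\bfY \in U) > 0. \]
	So $p = \frac12 \Pr(\bfY \in U)$ works for all large $n$.
\end{proof}

Now we exchange two candidates who need not be adjacent.

\begin{lemma}\label{lem:exchange}
	For every $\bfx \in \mc{E}$ and all $i \neq j$,
	\[ 3(\bfSigma\bfx)_{ij} = x_{ij} + \sum_{k=1}^{\ell} (x_{ik} + x_{kj}). \]
\end{lemma}

\begin{proof}
	Pair each ballot $L$ having $i$ above $j$ with the ballot $L'$ in which $i$ and $j$ have traded places. Then $(\bfSigma\bfx)_{ij} = \mathbb{E}[wX_{ij}]$ is the average of $\frac12(w(L) - w(L'))$ over these pairs. The comparisons reversed by the exchange are that of $i$ with $j$, and those of $i$ and $j$ with the candidates between them. So
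	\[ \tfrac12\big(w(L) - w(L')\big) = x_{ij} + \sum_{k \text{ between } i \text{ and } j} (x_{ik} + x_{kj}). \]
	Any third candidate $k$ is equally likely to be above both, between them, or below both. Averaging therefore gives
	\[ 3(\bfSigma\bfx)_{ij} = 3x_{ij} + \sum_{k \neq i,j} (x_{ik} + x_{kj}). \]
	This is the stated formula, in which the terms $k = i$ and $k = j$ each equal $x_{ij}$.
\end{proof}

\section{The two eigenspaces}

\begin{theorem}\label{thm:main}
	The matrix $\bfSigma$ has exactly two eigenvalues, $\frac13$ and $\frac{\ell+1}{3}$. Their eigenspaces are the cycle space and the cut space respectively.
\end{theorem}

\begin{proof}
	If $\bfx \in \mc{C}$, the sum in Lemma \ref{lem:exchange} is $\flow_\bfx(i) - \flow_\bfx(j) = 0$, so $3\bfSigma\bfx = \bfx$. If $\bfx \in \mc{C}'$, each term of the sum is $(u_i - u_k) + (u_k - u_j) = x_{ij}$, so $3\bfSigma\bfx = (\ell+1)\bfx$. As $\mc{E} = \mc{C} \oplus \mc{C}'$ and the two eigenvalues differ, there are no other eigenvectors.
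\end{proof}

Substituting into \eqref{eq:density} gives the precise sense in which cyclic margin graphs are less likely.

\begin{corollary}\label{cor:density}
	Write $\bfx = \bfy + \bfz$ with $\bfy \in \mc{C}$ and $\bfz \in \mc{C}'$. The density of the limit of $\bfM_n/\sqrt{n}$ is
	\[ f(\bfx) = f(\mathbf{0}) \exp\left( -\frac{3}{2} \cdot \frac{\|\bfx\|^2 + \ell\|\bfy\|^2}{\ell+1} \right). \]
	For fixed $\|\bfx\|$, it is strictly decreasing in the norm $\|\bfy\|$ of the cyclic part.
\end{corollary}

\begin{proof}
	We have $\langle \bfx,\bfSigma^{-1}\bfx \rangle = 3\|\bfy\|^2 + \frac{3}{\ell+1}\|\bfz\|^2$ and $\|\bfz\|^2 = \|\bfx\|^2 - \|\bfy\|^2$.
\end{proof}

\section{The cycle and cut parts of a margin graph}

The remaining formulas, Theorems 4.3 and 6.1 of \cite{HT}, now take little work. The expression for $\bfz$ below says that the cut part consists of differences of Borda scores, as in \cite{Zwicker}.

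\begin{theorem}\label{thm:parts}
	Write $\bfx = \bfy + \bfz$ with $\bfy \in \mc{C}$ and $\bfz \in \mc{C}'$. Then
	\[ z_{ij} = \frac{\flow_\bfx(i) - \flow_\bfx(j)}{\ell}, \qquad \|\bfz\|^2 = \frac{1}{\ell}\sum_i \flow_\bfx(i)^2, \]
	and
	\[ \langle \bfx,\bfSigma^{-1}\bfx \rangle = 3\|\bfx\|^2 - \frac{3}{\ell+1} \sum_i \flow_\bfx(i)^2. \]
\end{theorem}

\begin{proof}
	We saw that $\sum_k (x_{ik} + x_{kj}) = \flow_\bfx(i) - \flow_\bfx(j)$ receives $0$ from $\bfy$ and $\ell z_{ij}$ from $\bfz$. This is the first formula. For the second, apply \eqref{eq:parts} to $\|\bfz\|^2 = \langle \bfx,\bfz \rangle$ with $u_i = \flow_\bfx(i)/\ell$. The third follows because Theorem \ref{thm:main} gives $\langle \bfx,\bfSigma^{-1}\bfx \rangle = 3\|\bfx\|^2 - \frac{3\ell}{\ell+1}\|\bfz\|^2$.
\end{proof}

Reading off the coefficients of this quadratic form, the entries of $\bfSigma^{-1}$ are $\frac{3(\ell-1)}{\ell+1}$ on the diagonal, $-\frac{3}{\ell+1}$ for a pair of edges $(i,j)$ and $(i,k)$, and $0$ for disjoint edges.

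For example, take three candidates and margins of absolute value $1$. A cycle has flows $0,0,0$, so $\langle \bfx,\bfSigma^{-1}\bfx \rangle = 9$. A linear order has flows $2,0,-2$, so $\langle \bfx,\bfSigma^{-1}\bfx \rangle = 3$. The limiting density is therefore $e^3$ times as large at the linear order as at the cycle.

\end{document}
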